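\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dhef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\pscal#1#2{\left\langle#1,\,#2\right\rangle}
\def\Lipr{\mathrm{Lip}_{\rho}(\Omega)}
\def\Omb{\overline{\Omega}}
\def\Sib{\overline{\Sigma}}
\def\ray{\mathcal{R}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Electrodynamics of hard superconductors]
{A short derivation of the macroscopic electrodynamics
of anisotropic hard superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bean's model, gradient constraints, Minkowski distance, transport density}
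\subjclass[2020]{Primary 35C15; Secondary 49J45, 49K20}

\begin{abstract}
Crasta and Malusa obtained a variational form of the anisotropic Bean model
as a $\Gamma$--limit of power laws, and computed the magnetic and the electric
field in a long cylinder. We give a short proof of these results, which
includes all the required facts on the cut locus and on the uniqueness of the
electric field.

The proof also shows that their convergence theorem for the dissipated power
has to be amended at the times when this power jumps, and it gives a necessary
and sufficient condition for the convergence to be uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

A hard superconductor carries a current without losses as long as the current
density stays below a threshold. In Bean's critical state model \cite{Bean}
this observation takes the place of Ohm's law. For an anisotropic material the
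current density $\vec J=\curl\vec H$ is confined to a convex body $\Delta$, and
the electric field lies in the normal cone to $\Delta$ at $\vec J$.
Bad\'\i a and L\'opez \cite{BL} proposed to compute the response to a slowly
varying external field by time steps, each new magnetic field being the
admissible one which is closest in $L^2$ to the previous one.

In \cite{CM} Crasta and Malusa justified this scheme as a limit of power laws.
Their main result is its explicit solution for a long cylinder in an axial
field. The magnetic field is a truncation of the initial datum by a Minkowski
distance from the boundary, as found by Barrett and Prigozhin \cite{BP} for
isotropic materials. The dissipated power, which determines the electric field,
is a weighted integral along the rays of that distance.

Integrals of this kind were introduced for sandpiles by Cannarsa and
Cardaliaguet \cite{CC} (see also \cite{CCCG}). Their use in \cite{CM} rests on
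two other papers. The regularity of the distance, the structure of the cut
locus and a change of variables formula are taken from \cite{CMd}. The
uniqueness of the dissipated power is taken from \cite{CMu}, where every
solution is shown to vanish on the cut locus, by means of an elliptic
regularity theorem and a blow--up argument of Evans and Gangbo \cite{EG}.
Integrable data were later treated in \cite{CCS} in the Euclidean case, and in
\cite{CMn,CMg} for nonsmooth anisotropic problems, on the basis of a
disintegration theorem of Bianchini \cite{Bi}.

Our aim is a complete proof which uses none of these results. For the cylinder
we need only textbook tools: elementary convex geometry, the inverse function
theorem, Brouwer's theorem and Lebesgue integration.

The plan of the paper is as follows. In Section~\ref{s:model} we observe that
the power law functionals increase with the exponent once a constant is
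subtracted, which gives their $\Gamma$--convergence. Section~\ref{s:cyl}
describes the cylindrical problem, and Section~\ref{s:dist} contains the two
geometric lemmas that we need. In Section~\ref{s:min} we solve one time step.
The minimizer is a pointwise projection. The multiplier is unique because all
multipliers have the same integral and the explicit one is the smallest, so
that their behaviour at the cut locus need not be studied. The main result is
Theorem~\ref{t:main} in Section~\ref{s:evol}. There the passage to the limit
reduces to the remark that the discrete dissipation is an exact time average
of the continuous one.

Several ingredients are borrowed. The integration along rays comes from the
papers quoted above, and so does the use of the solution and of the distance
as test functions (see e.g.\ \cite[Section~5]{CMn}). In particular the
statement of Proposition~\ref{p:mult} is known. Lemma~\ref{l:cut} reproves
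results of \cite{CMd} by combining the inverse function argument familiar from
Riemannian cut loci with a fixed point argument from the theory of Chebyshev
sets \cite{Vl}. Monotone $\Gamma$--limits are classical \cite[Chapter~5]{DM},
and for power law approximations we refer to \cite{GNP}.

One statement of \cite{CM} cannot be proved as printed. (All our references
are to the arXiv version.) For some admissible initial data the dissipated
power jumps in time. Then the formula in \cite[Theorem~8.4]{CM} gives the wrong
one--sided value at the jump, and the convergence is not uniform in time.
Theorem~\ref{t:main} covers all admissible data, and it contains the printed
statement whenever the latter is true (Remark~\ref{r:compare}).
A counterexample is given in Section~\ref{s:rem}.

\section{Notation and preliminaries}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum of two
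numbers, and $a_+=a\vee0$. For a set $X$, $|X|$ is the Lebesgue measure,
$\chi_X$ is the characteristic function, and $I_X$ equals $0$ on $X$ and
$+\infty$ elsewhere. A \emph{convex body} is a compact convex set $C$ with the
origin in its interior, and its gauge is
$\rho_C(\xi)=\inf\{t\ge0:\ \xi\in tC\}$.

Throughout the paper $\Omega\subset\R^N$, $N\ge2$, is a bounded connected open
set of class $C^2$, with inward unit normal $\nu$, and $K\subset\R^N$ is a
convex body whose boundary is of class $C^2$ with positive principal
curvatures. The polar body $K^0$ has the same properties. The gauges
$\rho=\rho_K$ and $\rho^0=\rho_{K^0}$ are the support functions of $K^0$ and of
$K$ respectively, and they are of class $C^2$ away from the origin. For
$\xi\ne0$, $D\rho(\xi)$ is the unique point of $\partial K^0$ with outer normal
$\xi$, while $D^2\rho(\xi)$ vanishes on $\xi$ and is positive definite on
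$\xi^\perp$ (see \cite[Sections~1.7 and~2.5]{Sch}). In particular, for
$\xi\in K$ and $\eta\in K^0$,
\begin{equation}\label{f:dual}
\pscal{\xi}{\eta}\le1,\quad\text{with equality if and only if }
\rho(\xi)=1\text{ and }\eta=D\rho(\xi).
\end{equation}

Let $\Lipr$ be the set of Lipschitz functions $u$ on $\Omb$ with $Du\in K$
a.e. It is stable under $\vee$ and $\wedge$, and by mollification its elements
satisfy
\begin{equation}\label{f:lip}
u(x)-u(y)\le\rho^0(x-y)
\quad\text{if the open segment from $y$ to $x$ lies in $\Omega$.}
\end{equation}
A superscript ``$-$'' marks an object constructed from $-K$ instead of $K$.
Thus $\rho^-(\xi)=\rho(-\xi)$.

\section{The variational model}\label{s:model}

Let the sample occupy a bounded open set $A\subset\R^3$ of class $C^{1,1}$
without cavities (that is, with second Betti number $0$), and let
\[
X_p=\{\vec V\in L^p(A,\R^3):\ \curl\vec V\in L^p,\ \dive\vec V=0,\
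\vec n\times\vec V=0\text{ on }\partial A\},
\]
where $\vec n$ is the normal to $\partial A$. As in \cite{CM}, we use the
standard div--curl estimate (see \cite{AS,Wa,YLZ}).

\begin{theorem}\label{t:divcurl}
For $1<p<\infty$, $X_p$ is a closed subspace of $W^{1,p}(A,\R^3)$. For $p>3$
the norm $\|\curl\vec V\|_p$ is equivalent on $X_p$ to the $W^{1,p}$ norm.
\end{theorem}

Fix a convex body $\Delta\subset\R^3$, $\lambda>0$ and
$\vec U_0\in L^2(A,\R^3)$. After subtraction of the external field, one time
step for the power law with exponent $p>3$, or for Bean's law, consists in
minimizing respectively
\begin{align*}
F_p(\vec V)&=\int_A\Big[\frac1p\,\rho_\Delta(\curl\vec V)^p
+\lambda|\vec V-\vec U_0|^2\Big]dx, &&\vec V\in X_p,\\
F(\vec V)&=\int_A\Big[I_\Delta(\curl\vec V)
+\lambda|\vec V-\vec U_0|^2\Big]dx, &&\vec V\in X_2.
\end{align*}
Both functionals are set equal to $+\infty$ on the rest of $L^2(A,\R^3)$.
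(In \cite{CM} the factor $\lambda$ is omitted from $F$. This does not affect
the minimizer.)

\begin{theorem}\label{t:gamma}
As $p\to\infty$, $F_p$ $\Gamma$--converges to $F$ in $L^2$. The unique
minimizers $\vec U_p$ of $F_p$ converge to the unique minimizer of $F$, weakly
in $W^{1,q}$ for every $3<q<\infty$.
\end{theorem}

\begin{proof}
For $a\ge0$ the quantity $(a^p-1)/p=\int_1^a\tau^{p-1}d\tau$ is nondecreasing
in $p$. It tends to $0$ if $a\le1$ and to $+\infty$ otherwise. The spaces $X_p$
decrease with $p$, and they all contain $\{F<\infty\}$: if $F(\vec V)<\infty$,
then $\vec V\in W^{1,2}\subset L^6$, hence $\vec V\in X_6\subset L^\infty$.
By monotone convergence,
\[
F_p-|A|/p\ \nearrow\ F\qquad\text{pointwise on }L^2 .
\]
Thus constant sequences are recovery sequences. For $q>3$ the sublevels of
$F_q$ are convex, closed and bounded in $W^{1,q}$, hence compact in $L^2$.
In particular $F_q$ is lower semicontinuous, and $\vec V_p\to\vec V$ in $L^2$
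implies
\[
\liminf_{p}F_p(\vec V_p)\ge\liminf_pF_q(\vec V_p)-|A|/q\ge F_q(\vec V)-|A|/q .
\]
Letting $q\to\infty$ we get the $\Gamma$--convergence.

By compactness and strict convexity $\vec U_p$ exists and is unique. For
$p\ge q$ we have
$F_q(\vec U_p)-|A|/q\le F_p(\vec U_p)\le F_p(0)=\lambda\|\vec U_0\|_2^2$, so
$(\vec U_p)_{p\ge q}$ is bounded in $W^{1,q}$. By $\Gamma$--convergence each of
its cluster points as $p\to\infty$ minimizes the strictly convex functional
$F$.
\end{proof}

\begin{rk}
This gives Theorems~4.8 and~4.9 of \cite{CM}, with no regularity assumption on
$\vec U_0$. The same proof applies to the scalar problem below, with $D$,
$W_0^{1,p}(\Omega)$ and Poincar\'e's inequality in place of $\curl$, $X_p$ and
Theorem~\ref{t:divcurl}.
\end{rk}

\section{Cylindrical samples}\label{s:cyl}

Consider now the cylinder $\Omega\times\R$, $\Omega\subset\R^2$, in the
external field $(0,0,H(t))$, with $\Delta$ symmetric about the horizontal
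plane. The internal field is $(0,0,h(x,t))$, and the constraint on the current
reads $Dh\in K$, where $K$ is the horizontal section of $\Delta$ turned through
a right angle. The resulting problem makes sense for every $N\ge2$, and we
treat it in this generality.

Given times $0=t_0<\dots<t_k=T$ and $h_0\in\Lipr$ with $h_0=H(0)$ on
$\partial\Omega$, the field $h_i$ at time $t_i$ is the solution of
\begin{equation}\label{f:scheme}
\min\Big\{\int_\Omega(z-h_{i-1})^2dx:\
z\in H(t_i)+W^{1,1}_0(\Omega),\ Dz\in K\text{ a.e.}\Big\}.
\end{equation}
Up to the same rotation, the electric field is $w\,D\rho(Dh)$, where the
dissipated power $w\ge0$ vanishes wherever $\rho(Dh)<1$. With unit
permeability, Faraday's law becomes $-\dive(w\,D\rho(Dh))=-\partial_th$.
This leads to the following notion.

\begin{dhef}
Let $u\in\Lipr$ and $f\in L^\infty(\Omega)$. A \emph{multiplier} for $(u,f)$ is
a function $v\in L^1(\Omega)$, $v\ge0$, such that
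\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f&\text{in the sense of distributions in }\Omega,\\
\rho(Du)=1&\text{a.e.\ in }\{v>0\}.
\end{cases}
\end{equation}
The flux $v\,D\rho(Du)$ is understood to be zero where $v=0$.
\end{dhef}

By truncation and mollification, every Lipschitz function vanishing on
$\partial\Omega$ is a test function for \eqref{f:MK}. The sign condition, which
is part of Bean's law and makes the flux well defined, is tacit in
\cite[Proposition~8.3]{CM} and explicit in \cite{CMu}, on which that
proposition relies. Since $D\rho^-(-\xi)=-D\rho(\xi)$, we have the symmetry
\begin{equation}\label{f:sym}
\text{$v$ is a multiplier for $(u,f)$}\iff
\text{$v$ is one for $(-u,-f)$ relative to $-K$.}
\end{equation}

\section{The Minkowski distance and its rays}\label{s:dist}

For $x\in\R^N$ let
\[
d(x)=\min\{\rho^0(x-y):\ y\in\R^N\setminus\Omega\}.
\]
If $x\in\Omb$, the set $\Pi(x)$ of minimum points, called projections of $x$,
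lies in $\partial\Omega$. Let $\Sigma$ be the set of points of $\Omega$ with
more than one projection. Its closure $\Sib$ is the cut locus. We have
$d(x)-d(x')\le\rho^0(x-x')$, so that $d$, and likewise $-d^-$, belongs to
$\Lipr$. Applying \eqref{f:lip} between a point and one of its projections,
we get
\begin{equation}\label{f:obst}
-d^-\le u\le d\qquad\text{if $u\in\Lipr$ and $u=0$ on $\partial\Omega$.}
\end{equation}

For $y\in\partial\Omega$ and $s\in\R$ put
\[
\theta(y)=D\rho(\nu(y))\in\partial K^0,\qquad \Phi(y,s)=y+s\,\theta(y).
\]
These maps are of class $C^1$, and $D\theta=D^2\rho(\nu)D\nu$ sends the tangent
space $\nu(y)^\perp$ into itself. The eigenvalues
$\kappa_1(y),\dots,\kappa_{N-1}(y)$ of $-D\theta(y)$ are the anisotropic
curvatures. Since $\pscal{\theta}{\nu}=\rho(\nu)$, the Jacobian of $\Phi$ is
the continuous function
\[
j(y,s)=\rho(\nu(y))\det(I+sD\theta(y))
=\rho(\nu(y))\prod_{m=1}^{N-1}(1-s\kappa_m(y)).
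\]

The function $s\mapsto s-d(\Phi(y,s))$, $s\ge0$, is continuous, nondecreasing
and unbounded, and it vanishes at $0$. Its zero set is therefore an interval
$[0,l(y)]$, whose image under $\Phi(y,\cdot)$ is the \emph{ray} from $y$.
Every point of this ray has $y$ as a projection. We set
\[
Z=\{(y,s):\ 0\le s\le l(y)\},\qquad Q=\{(y,s):\ 0<s<l(y)\}.
\]
The set $Z$ is compact, because $d$ is bounded and continuous.

\begin{lemma}\label{l:rays}
Let $y\in\partial\Omega$.
\begin{itemize}
\item[(i)] If $y\in\Pi(x)$, then $x=\Phi(y,d(x))$. Hence $\Phi(Z)=\Omb$.
\item[(ii)] $l(y)>0$, the numbers $\kappa_m(y)$ are real, and
$l(y)\kappa_m(y)\le1$.
\item[(iii)] If $0\le s<l(y)$, then $\Pi(\Phi(y,s))=\{y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s>0$ let $B(x,s)=x-sK^0$. Its interior lies in $\Omega$ if and only if
$s\le d(x)$, and its boundary point with inward normal $n$ is $x-sD\rho(n)$.

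(i) If $d(x)>0$, then $B(x,d(x))$ touches $\partial\Omega$ from inside at $y$.
Its inward normal at $y$ is thus $\nu(y)$, that is, $y=x-d(x)\theta(y)$.
If $d(x)=0$, then $x=y$.

(ii) The set $B_s=B(\Phi(y,s),s)$ has inward normal $\nu(y)$ at $y$. As $K^0$
has positive curvatures, for small $s$ it is contained in a Euclidean ball
touching $\partial\Omega$ from inside at $y$. Hence $l(y)>0$. Now take
$s=l(y)$, and let $G$ be the restriction of $D^2\rho(\nu(y))$ to
$\nu(y)^\perp$. The Weingarten maps of $\partial\Omega$ and $\partial B_s$ at
$y$ are $S=-D\nu(y)$ and $(sG)^{-1}$, and $B_s\subset\Omb$ gives
$S\le(sG)^{-1}$. So $-D\theta(y)=GS$ is similar to the symmetric map
$G^{1/2}SG^{1/2}\le s^{-1}I$.

(iii) We may assume $s>0$. Let $l=l(y)$ and $y'\in\Pi(\Phi(y,s))$. By (i),
$\Phi(y',s)=\Phi(y,s)$, so that
\[
l=d(\Phi(y,l))\le\rho^0(\Phi(y,l)-y')
=\rho^0\big((l-s)\theta(y)+s\theta(y')\big).
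\]
The strict convexity of $K^0$ forces $\theta(y')=\theta(y)$, and then $y'=y$.
\end{proof}

By (ii), for $0\le s<l(y)$ and $s\le r\le l(y)$ we have
\begin{equation}\label{f:M}
j(y,s)>0,\qquad 0\le\frac{j(y,r)}{j(y,s)}\le
M:=\big(1+\max d\cdot\max\|D\theta\|\big)^{N-1},
\end{equation}
since each factor $(1-r\kappa_m)/(1-s\kappa_m)$ is at most $1$ if
$\kappa_m\ge0$, and at most $1+r|\kappa_m|$ otherwise.

\begin{lemma}\label{l:cut}
The function $l$ is continuous, $\Phi$ is a $C^1$ diffeomorphism of $Q$ onto
$\Omega\setminus\Sib$, and $\Sib=\{\Phi(y,l(y)):\ y\in\partial\Omega\}$ has
measure zero.
\end{lemma}

\begin{proof}
Let $(y,s)\in Q$ and $x=\Phi(y,s)$. Since $j(y,s)>0$, $\Phi$ maps a
neighborhood $O$ of $(y,s)$ diffeomorphically onto a neighborhood of $x$.
Since $\Pi(x)=\{y\}$, by compactness $(y',d(x'))\in O$ for all $x'$ close to
$x$ and all $y'\in\Pi(x')$. By Lemma~\ref{l:rays}(i),
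\[
(\Phi|_O)^{-1}(x')=(y',d(x'))\in Z .
\]
Thus $y'$ is determined by $x'$, so that $x\notin\Sib$. Moreover $(y,s)$ is
interior to $Z$, so that $l$ is lower semicontinuous. It is also upper
semicontinuous, because $Z$ is closed. Hence $Q$ is open, and $\Phi$, which is
injective on $Q$ by Lemma~\ref{l:rays}(iii), is a diffeomorphism of $Q$ onto a
subset of $\Omega\setminus\Sib$.

Conversely, let $x\in\Omega\setminus\Sib$. Choose $r>0$ so small that
$C=x+rK^0$ does not meet $\Sigma$ and $d>r$ on $C$. On $C$ the projection is a
single valued, hence continuous, map $\pi$. By Brouwer's theorem there is
$z\in C$ with $z=x+r\theta(\pi(z))$. Then $x=\Phi(\pi(z),d(z)-r)\in\Phi(Q)$.

Finally, the endpoints $\Phi(y,l(y))$ form a compact subset of $\Omega$. By
Lemma~\ref{l:rays} this set contains $\Sigma$ and does not meet
$\Phi(Q)=\Omega\setminus\Sib$, so it equals $\Sib$. It has measure zero, being
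a $C^1$ image of the graph of $l$.
\end{proof}

We extend $\theta$ to $\Omega\setminus\Sib$ as a constant along rays. On $Q$ we
have $d\circ\Phi=s$, so $d$ is of class $C^1$ in $\Omega\setminus\Sib$ and
$\pscal{Dd}{\theta}=1$ there. By \eqref{f:dual},
\begin{equation}\label{f:Dd}
\rho(Dd)=1,\qquad D\rho(Dd)=\theta\qquad\text{in }\Omega\setminus\Sib .
\end{equation}

\begin{rk}
By Lemma~\ref{l:cut}, $l(y)$ is the first time at which $\Phi(y,\cdot)$ meets
$\Sib$, which is the definition of $l$ in \cite{CM}. The curvatures are defined
there through the tangential derivative of $-D\rho(Dd)$ on $\partial\Omega$,
so by \eqref{f:Dd} they also agree with ours.
\end{rk}

\section{The minimum problem and its multiplier}\label{s:min}

\begin{theorem}\label{t:min}
Let $\bar u\in\Lipr$. Then $u=(\bar u\vee(-d^-))\wedge d$ is the unique
minimizer of
\[
J(z)=\int_\Omega\big[I_K(Dz)+(z-\bar u)^2\big]dx,\qquad z\in W^{1,1}_0(\Omega).
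\]
\end{theorem}

\begin{proof}
The functional is finite exactly on the elements of $\Lipr$ vanishing on
$\partial\Omega$, and $u$ is one of them. By \eqref{f:obst} their values at $x$
lie in $[-d^-(x),d(x)]$, and $u(x)$ is the unique point of this interval
nearest to $\bar u(x)$.
\end{proof}

For a bounded Borel function $f$ we define $\ray f$ on $\Omb$ by $\ray f=0$ on
$\Sib$ and
\begin{equation}\label{f:R}
\ray f(\Phi(y,s))=\int_s^{l(y)}f(\Phi(y,r))
\prod_{m=1}^{N-1}\frac{1-r\kappa_m(y)}{1-s\kappa_m(y)}\,dr,
\qquad 0\le s<l(y).
\end{equation}

\begin{lemma}\label{l:cont}
The function $\ray f$ is bounded. If $f\in C(\Omb)$, then $\ray f\in C(\Omb)$.
\end{lemma}

\begin{proof}
By \eqref{f:M}, $|\ray f\circ\Phi|\le M(l(y)-s)\sup|f|$ on $Z$. Hence $\ray f$
is bounded, and $\ray f\circ\Phi$ is continuous at the points of $Z$ where
$s=l(y)$. If $f$ is continuous, then $\ray f\circ\Phi$ is continuous at the
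other points too, because $j$ and $l$ are. As $\Phi\colon Z\to\Omb$ is a
continuous surjection between compact sets, it follows that $\ray f$ is
continuous.
\end{proof}

\begin{prop}\label{p:mult}
Let $u\in\Lipr$ vanish on $\partial\Omega$, and let $f\ge0$ be a bounded Borel
function such that $u=d$ on $\{f>0\}$. Then $\ray f$ is the unique multiplier
for $(u,f)$.
\end{prop}

\begin{proof}
Consider the linear equation $-\dive(v\theta)=f$. By Lemma~\ref{l:cut} we can
write it in the coordinates $(y,s)$. Omitting compositions with $\Phi$, it
reads
\begin{equation}\label{f:lin}
\int_Q jv\,\partial_s\varphi\,ds\,dy=\int_Q jf\varphi\,ds\,dy
\qquad\forall\varphi\in C^1_c(\Omega),
\end{equation}
where $dy$ is the surface measure on $\partial\Omega$.

\emph{Existence.} The function $j\,\ray f=\int_s^{l(y)}jf\,dr$ vanishes at
$s=l(y)$, and $\varphi$ vanishes at $s=0$. An integration by parts in $s$ shows
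that $\ray f$ solves \eqref{f:lin}. By \eqref{f:lip}, $d-u$ is nonnegative and
nondecreasing along each ray. If $\ray f(x)>0$, then $f>0$, and so $d-u=0$, at
some later point of the ray through $x$. Therefore $u(x)=d(x)$. It follows that
$Du=Dd$ a.e.\ in $\{\ray f>0\}$, and by \eqref{f:Dd} $\ray f$ is a multiplier.

\emph{Uniqueness.} Let $v$ be any multiplier. Testing \eqref{f:MK} with $u$ and
with $d$, we get
\[
\int_\Omega v=\int_\Omega fu=\int_\Omega fd
=\int_\Omega v\pscal{Dd}{D\rho(Du)} .
\]
In particular all multipliers have the same integral. Moreover, by
\eqref{f:dual} and \eqref{f:Dd}, $D\rho(Du)=\theta$ a.e.\ in $\{v>0\}$, so that
$v$ solves \eqref{f:lin} as well. Every function in $C^1_c(Q)$ is of the form
$\varphi\circ\Phi$, hence $\partial_s(jv-j\,\ray f)=0$ weakly in $Q$. This
means that
\[
jv=j\,\ray f+c(y)\qquad\text{a.e.\ in }Q
\]
for some function $c$. Since $jv\ge0$, and $j\,\ray f\to0$ as $s\to l(y)$, we
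have $c\ge0$ a.e. Thus $v\ge\ray f$ a.e., and the equality of the integrals
gives $v=\ray f$ a.e.
\end{proof}

\begin{cor}\label{c:euler}
Let $\bar u$ and $u$ be as in Theorem~\ref{t:min}. Then
\[
v=\ray\big[(\bar u-u)_+\big]+\ray^-\big[(u-\bar u)_+\big]
\]
is continuous on $\Omb$ and is a multiplier for $(u,\bar u-u)$.
\end{cor}

\begin{proof}
We have $u=d$ where $\bar u>u$, and $-u=d^-$ where $\bar u<u$. By
Proposition~\ref{p:mult} and \eqref{f:sym}, the two terms are multipliers for
$(u,(\bar u-u)_+)$ and $(u,-(u-\bar u)_+)$. It remains to add the equations and
to apply Lemma~\ref{l:cont}.
\end{proof}

\section{The quasistatic evolution}\label{s:evol}

Let $H\in C^1([0,T])$ be monotone, and let $h_0\in\Lipr$ be equal to $H(0)$ on
$\partial\Omega$. Take partitions $0=t_0<\dots<t_k=T$, depending on $n$, with
mesh $\delta_n\to0$. Let $h_i$ be given by \eqref{f:scheme}, and let $v_i$ be a
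multiplier for $(h_i,h_{i-1}-h_i)$. The discrete dissipated power is
$w_i=v_i/(t_i-t_{i-1})$, with $w_0=0$. We set
\[
h^n(\cdot,t)=h_i,\qquad w^n(\cdot,t)=w_i\qquad\text{for }t\in[t_i,t_{i+1}),
\]
and we take $i=k$ for $t=T$. If $H$ is nonincreasing, we define
\begin{align*}
h(\cdot,t)&=h_0\wedge(H(t)+d), & P(t)&=\{h_0>H(t)+d\},\\
w(\cdot,t)&=|H'(t)|\,\ray\chi_{P(t)}, & L(t)&=\{h_0=H(t)+d\}.
\intertext{If $H$ is nondecreasing, we define}
h(\cdot,t)&=h_0\vee(H(t)-d^-), & P(t)&=\{h_0<H(t)-d^-\},\\
w(\cdot,t)&=|H'(t)|\,\ray^-\chi_{P(t)}, & L(t)&=\{h_0=H(t)-d^-\},
\end{align*}
and in what follows $\ray$ has to be read as $\ray^-$.

\begin{theorem}\label{t:main}
Under the above assumptions the following hold, for every $1\le p<\infty$.
\begin{itemize}
\item[(i)] $h_i=h(\cdot,t_i)$, and $h^n\to h$ uniformly in $\Omb\times[0,T]$.
\item[(ii)] The multiplier $v_i$ exists and is unique. It is the continuous
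function $\ray|h_i-h_{i-1}|$.
\item[(iii)] $w^n\to w$ at every point of $\Omb\times[0,T]$, and
$w^n(\cdot,t)\to w(\cdot,t)$ in $L^p(\Omega)$ for every $t$.
\item[(iv)] The convergence in $L^p(\Omega)$ is uniform in $[0,T]$ if and only
if
\begin{equation}\label{f:nojump}
H'(t)\,|L(t)|=0\qquad\text{for every }t\in[0,T).
\end{equation}
\item[(v)] Faraday's law holds for every $t\in(0,T]$: $w(\cdot,t)$ is the
unique multiplier for $(h(\cdot,t),-\partial_th(\cdot,t))$, where $\partial_t$
is the left derivative.
\end{itemize}
\end{theorem}

\begin{proof}
Changing the signs of $H$, $h_0$ and $K$ if necessary, by \eqref{f:sym} we may
assume that $H$ is nonincreasing.

(i) By \eqref{f:obst} we have $h_0=h(\cdot,0)$ and
$h_{i-1}\ge H(t_{i-1})-d^-\ge H(t_i)-d^-$. So Theorem~\ref{t:min}, with
$\bar u=h_{i-1}-H(t_i)$, gives $h_i=h_{i-1}\wedge(H(t_i)+d)$. By induction
$h_i=h(\cdot,t_i)$, whence $|h^n-h|\le\delta_n\max|H'|$.

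(ii) Apply Proposition~\ref{p:mult} and Lemma~\ref{l:cont} with $u=h_i-H(t_i)$
and $f=h_{i-1}-h_i$.

(iii) Put $g(\cdot,t)=|H'(t)|\chi_{P(t)}$, so that $w=\ray g$, and set $g=w=0$
for $t<0$. Since $P(0)=\emptyset$, for fixed $x$ the set $\{t:\ x\in P(t)\}$ is
either empty or an interval $(t_x,T]$ with $t_x\ge0$. On this set
$h(x,t)=H(t)+d(x)$, and elsewhere $h(x,t)=h_0(x)$. Therefore $g(x,\cdot)$ is
left continuous and
\begin{equation}\label{f:hg}
h(x,t)=h_0(x)-\int_0^tg(x,\tau)\,d\tau .
\end{equation}
By (i), (ii) and Fubini's theorem,
\begin{equation}\label{f:mean}
w_i(x)=\frac1{t_i-t_{i-1}}\int_{t_{i-1}}^{t_i}w(x,\tau)\,d\tau,
\qquad x\in\Omb .
\end{equation}
This holds for $i=0$ too, with $t_{-1}=-\delta_n$. Thus $w^n(x,t)$ is the mean
of $w(x,\cdot)$ over a subinterval of $[t-2\delta_n,t]$. By dominated
convergence in \eqref{f:R}, $w(x,\cdot)$ is left continuous, so
$w^n(x,t)\to w(x,t)$. As $w$ is bounded, the convergence in $L^p(\Omega)$
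follows.

(iv) For $0\le t<T$ the right limit of $g$ at $t$ is
$|H'(t)|\chi_{P(t)\cup L(t)}$. Indeed, this is clear if $H'(t)=0$, and
otherwise $H(\tau)<H(t)$ for all $\tau>t$. By dominated convergence, the map
$t\mapsto w(\cdot,t)\in L^p(\Omega)$ is left continuous, and its jump from the
right is $|H'(t)|\,\ray\chi_{L(t)}$. By \eqref{f:R} and Lemma~\ref{l:cut},
$\ray\chi_{L(t)}=0$ a.e.\ if and only if $|L(t)|=0$. So \eqref{f:nojump} says
exactly that this map is continuous. In that case it is uniformly continuous,
and \eqref{f:mean} gives the uniform convergence. Conversely, a uniform limit
of the right continuous maps $t\mapsto w^n(\cdot,t)$ is right continuous.

(v) By \eqref{f:hg} the left derivative of $h$ is $-g$. Apply
Proposition~\ref{p:mult} with $u=h(\cdot,t)-H(t)$ and $f=g(\cdot,t)$.
\end{proof}

\begin{rk}\label{r:compare}
Theorem~\ref{t:min}, Corollary~\ref{c:euler} and parts (i), (ii), (v) above
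correspond to Theorem~7.6, Lemma~7.5, Theorem~8.1, Proposition~8.3 and
Remark~8.5 of \cite{CM}. Theorem~8.4 of \cite{CM} asserts that $w^n$ converges,
pointwise and in $L^p(\Omega)$ uniformly in time, to
\[
\widetilde w=|H'(t)|\,\ray\chi_{P(t)\cup L(t)}=w+|H'(t)|\,\ray\chi_{L(t)} .
\]
By (iii), the first assertion holds exactly at the points where the last term
vanishes. By (iii) and (iv), the second holds exactly when $H'(t)|L(t)|=0$ for
all $t\in[0,T]$. For instance, both hold if $h_0$ is constant, since $L(t)$ is
then a level set of $d$ (or of $d^-$) and meets each ray at most once.
\end{rk}

\section{Further remarks}\label{s:rem}

\noindent\textit{A jump of the dissipated power.}
Let $\Omega$ and $K$ be the open and the closed unit disk of $\R^2$, and take
$T=1$, $H(t)=-t$ and $h_0(x)=(\frac12-|x|)_+$. Then $d(x)=1-|x|$ and
$l=\kappa_1=1$. In the disk $\{|x|<\frac12\}$ the magnetic field does not
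change until $t=\frac12$, and afterwards it decreases with unit speed. In this
disk \eqref{f:R} gives
\[
w(x,t)=0\quad\text{for }t\le\tfrac12,\qquad
w(x,t)=\tfrac12|x|\quad\text{for }t>\tfrac12 .
\]
For every partition, $w^n$ vanishes in this disk at $t=\frac12$ and for
slightly larger times, whereas $\widetilde w(x,\frac12)=\frac12|x|$. So $w^n$
does not converge to $\widetilde w$ at $t=\frac12$, and no choice of the limit
at that time makes the convergence uniform.

\smallskip
\noindent\textit{Hysteresis loops.}
Since $h(\cdot,T)$ is again an admissible initial datum, a piecewise monotone
external field is treated by applying Theorem~\ref{t:main} on each interval of
monotonicity. Jumps then occur even in a sample which is initially free of
field. Start from $h_0=0$, raise $H$ from $0$ to $a>0$, and lower it to $b<a$.
The resulting field $(a-d^-)_+\wedge(b+d)$ equals $a-d^-$ on the open set
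$\{d^-<a,\ d+d^->a-b\}$, which is nonempty if $b$ is close to $a$. If $H$ is
now raised through the value $a$ with positive speed, \eqref{f:nojump} fails.
The dissipated power thus jumps at the moment when the minor loop closes.

\end{document}
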